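\documentclass[letterpaper,11pt,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\UU}{\mathbb U}
\newcommand{\cC}{\mathcal C}
\newcommand{\la}{\lambda}
\newcommand{\bl}{\boldsymbol\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\err}{\mathsf{err}}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Geo}{Geo}
\DeclareMathOperator{\Var}{Var}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
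\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Growth in $2+1$ dimensions with open boundaries]{Stationary measures and phase diagram of a $(2+1)$-dimensional growth process with open boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a random surface growing between two open boundaries. It is a periodic stack of interlacing copies of geometric last passage percolation on a strip. When the boundary parameters alternate between layers, we determine the stationary measure, its partition function and the speed of growth, and we show that the measure converges to a Pfaffian half-space measure as the strip widens. When the boundaries are Gibbs reservoirs with arbitrary parameters, we establish the full phase diagram, with an explicit limiting speed in the maximal current, low density and high density phases. In the last two phases, the stationary surface converges to the plane selected by the stronger reservoir.
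\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Preface}
Two questions drive the study of growth processes with open boundaries. What is the stationary measure, and which bulk state do the boundaries select? For the asymmetric exclusion process they were answered in \cite{DEHP} and \cite{Liggett}, and the selection mechanism was recognized as a general one in \cite{Krug}. For integrable polymers, the stationary measures on a strip and in half-space were found in \cite{BCY} and \cite{BC}, and the convergence of the former to the latter was proved in \cite{BW,Ouyang}.

These works concern one-dimensional interfaces. Two-dimensional surfaces also have a solvable theory, that of the anisotropic Kardar--Parisi--Zhang (KPZ) class \cite{GW,PS,BF,Toninelli}. Its stationary measures are known on the plane and on the torus, where they are dimer Gibbs measures. To our knowledge, neither of the two questions has been answered for a model of this class with open boundaries. This paper addresses both for a natural extension of geometric last passage percolation (GLPP) on a strip.

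We recall the one-dimensional picture in Section \ref{sec:1d}. We define the model and give its explicit stationary measures in Section \ref{sec:model}, and we state the phase diagram in Section \ref{sec:phase}. Sections \ref{sec:previous} and \ref{sec:outline} discuss earlier work and the proofs.

\subsection{The one-dimensional picture}\label{sec:1d}
GLPP on a strip has $\Geo(a^2)$ weights in the bulk, and $\Geo(ar)$ and $\Geo(as)$ weights on the two sides. For $rs=1$ its stationary measure is a random walk. For $rs<1$ it is the top layer of two interlacing walks $(\la_1^x,\la_2^x)_{0\le x\le N}$ with boundary weights $r^{\la^0_1-\la^0_2}$ and $s^{\la_1^N-\la_2^N}$ \cite{BCY}. Ouyang \cite{Ouyang} showed that the limit of the stationary measure as $N\to\infty$ depends on $s$ only through
\begin{equation}\label{eq:sstar}
s_\star=\max\{1,r,s\}.
\end{equation}
The regions $r,s\le1$, $r>\max\{1,s\}$ and $s>\max\{1,r\}$ are the maximal current, low density and high density phases. The names come from exclusion processes: maximal current corresponds to the slowest growth of the passage times.

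\subsection{Stationary measures of interlacing layers}\label{sec:model}
\subsubsection{The model}
Fix $a\in(0,1)$ and integers $n,m,N\ge1$. Put
\[
M=n+m,\qquad \rho=n/M,\qquad \beta=m/n.
\]
A \emph{column} is a nonincreasing sequence of integers $\la=(\la_i)_{i\in\ZZ}$ with $\la_{i+n}=\la_i-m$. Let $\cC$ be the set of columns and $|\la|=\la_1+\dots+\la_n$. The numbers $y_i=\la_i-i$ describe $n$ distinct particles on the ring $\ZZ/M\ZZ$. We write $\la\prec\mu$ if $\mu_{i+1}\le\la_i\le\mu_i$ for all $i$. In that case $0\le|\mu|-|\la|\le m$.

A \emph{state} is a sequence of columns $\bl=(\la^0,\dots,\la^N)$ with
\[
\la^0\prec\la^1\succ\la^2\prec\la^3\succ\cdots.
\]
It encodes a lozenge tiling of a cylinder with two free ends. Its height function $h(x,i)=\la^x_i+\beta i$ is $n$-periodic in $i$, and $\bar h(x)$ denotes the average over $i$. \emph{Translation} means adding the same integer to all entries. A \emph{wall} is a function $f:\cC\to(0,\infty)$ such that $f(\la+1)/f(\la)$ is constant.

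\begin{definition}\label{def:dynamics}
Let $f,g$ be walls. To \emph{update} column $x$, replace it by a random column $\nu$ such that $\la^{x'}\prec\nu$ for each neighbor $x'$ of $x$ in $\{0,\dots,N\}$, chosen with probability proportional to
\[
f(\nu)a^{|\nu|}\ \text{ if }x=0,\qquad a^{2|\nu|}\ \text{ if }0<x<N,\qquad g(\nu)a^{|\nu|}\ \text{ if }x=N.
\]
One time step updates all even columns and then all odd columns.
\end{definition}

In the bulk, $\nu_i$ equals $\max(\la_i^{x-1},\la_i^{x+1})$ plus a $\Geo(a^2)$ variable, conditioned on $\nu_i\le\min(\la^{x-1}_{i-1},\la^{x+1}_{i-1})$. So each layer $x\mapsto\la^x_i$ follows the GLPP recursion and is blocked by the layer above it.

Modulo translation, this finite Markov chain has a unique stationary measure (Lemma \ref{lem:unique}). The \emph{speed} $V_N(f,g)$ is the stationary mean of $\bar h_1(0)-\bar h_0(0)$. It is also the almost sure limit of $h_t(x,i)/t$.

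\subsubsection{The walls}
\begin{definition}
For even $n$ and $r_1,r_2,r>0$, the \emph{local walls} and the \emph{alternating walls} are
\[
L_{r_1,r_2}(\la)=r_1^{\la_1+\la_3+\dots+\la_{n-1}}\,r_2^{\la_2+\la_4+\dots+\la_n},\qquad W_r(\la)=L_{r,1/r}(\la)=r^{\alt(\la)},
\]
where $\alt(\la)=\la_1-\la_2+\dots-\la_n$. For any $n$, the \emph{reservoir} with parameter $r>0$ is
\[
R_r(\la)=r^{|\la|}\Delta(\la),\qquad \Delta(\la)=\prod_{1\le i<j\le n}\sin\frac{\pi(y_i-y_j)}{M}.
\]
\end{definition}

At a local wall, the layers are updated independently, with boundary parameter $r_1$ or $r_2$. A reservoir is the boundary rule that preserves the bulk Gibbs measure of a given slope (Proposition \ref{prop:flip}), just as the reservoirs of an exclusion process preserve a Bernoulli measure. With reservoirs, the case $n=1$, $m=\infty$ is GLPP on a strip, and the case $n=m=1$ is an open asymmetric exclusion process in discrete time.

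\subsubsection{The results}
Let $\wt(\la^0,\dots,\la^k)=\prod_{x=1}^k a^{||\la^x|-|\la^{x-1}||}$, let $\UU_\ep=\{z\in\mathbb C:z^M=\ep\}$ for $\ep=\pm1$, and let $e_k$ be the elementary symmetric polynomial of degree $k$.

\begin{theorem}\label{thm:stat}
Let $n$ be even and $r,s>0$. The stationary measure for the walls $(W_r,W_s)$ is
\[
\PP_N^{r,s}(\bl)=\frac1{Z_N}\,r^{\alt(\la^0)}\,\wt(\bl)\,s^{\alt(\la^N)}
\]
on states modulo translation. The partition function is
\begin{equation}\label{eq:Z}
Z_N=\frac{n}{4M}\sum_{\ep=\pm1}(1-\ep r^M)(1-\ep s^M)(1-\ep a^M)^N\,e_{n/2}\big(F(z):z\in\UU_\ep,\ \Im z>0\big),
\end{equation}
where
\[
F(z)=\frac{|1-z^2|^2}{|1-rz|^2\,|1-sz|^2\,|1-az|^{2N}}.
\]
The speed is $V_N(W_r,W_s)=\frac{2}{nN}\,a\,\partial_a\log Z_N$.
\end{theorem}

For $n=2$, $r,s<1$ and $m\to\infty$, this gives the two-layer measure of \cite{BCY}, and \eqref{eq:Z} becomes the integral of \cite{Barraquand}. With a positive density of layers, $F$ enters through a Fermi--Dirac distribution.

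\begin{corollary}\label{cor:FD}
Fix $N$ and $r,s\in(0,1)$. If $M\to\infty$ with $n$ even and $n/M\to\rho\in(0,1)$, then
\[
V_N(W_r,W_s)\to\frac{2}{\pi\rho}\int_0^\pi\frac{\zeta F(e^{\ii k})}{1+\zeta F(e^{\ii k})}\,\Re\frac{ae^{\ii k}}{1-ae^{\ii k}}\dd k,
\]
where $\zeta>0$ is determined by $\int_0^\pi\frac{\zeta F(e^{\ii k})}{1+\zeta F(e^{\ii k})}\dd k=\pi\rho$.
\end{corollary}

We now widen the strip. Let
\begin{gather*}
S_0=\{e^{2\pi\ii k/M}:k=-\tfrac{n-1}2,-\tfrac{n-3}2,\dots,\tfrac{n-1}2\},\\
B_r(z)=\frac1{1-r/z}-\frac1{1-rz},\qquad u_x(z)=(1-az)^{-\lceil x/2\rceil}(1-a/z)^{-\lfloor x/2\rfloor}.
\end{gather*}

\begin{theorem}\label{thm:half}
Fix $m$, an even $n$, and $r,s>0$. As $N\to\infty$, $\PP_N^{r,s}$ converges to a measure $\PP^r_\infty$ under which $(\la^0,\dots,\la^k)$ has law proportional to $W_r(\la^0)\wt(\la^0,\dots,\la^k)\Delta(\la^k)$. This measure is stationary for the half-space dynamics with wall $W_r$.

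After a translation chosen uniformly modulo $M$, the particles $(x,\la^x_i-i)$ form a Pfaffian point process on $\ZZ_{\ge0}\times\ZZ/M\ZZ$. For $w=(x,y)$ and $w'=(x',y')$, its kernel is
\begin{align*}
K_{11}(w,w')&=-\frac1M\sum_{z\in\UU_{-1}\setminus S_0}B_r(z)\,u_x(z)\,u_{x'}(1/z)\,z^{y'-y},\\
K_{12}(w,w')=-K_{21}(w',w)&=\frac1M\sum_{z\in\UU_{-1}}\big(\mathbf 1_{z\in S_0}-\mathbf 1_{x>x'}\big)\frac{u_x(z)}{u_{x'}(z)}\,z^{y'-y},\\
K_{22}(w,w')&=\frac1M\sum_{z\in S_0}\frac{z^{y-y'}}{B_r(z)\,u_x(z)\,u_{x'}(1/z)}.
\end{align*}
\end{theorem}

As $M\to\infty$ with $n/M\to\rho\in(0,1)$, these Riemann sums converge to integrals over arcs of the unit circle, with a principal value at $z=1$ in $K_{22}$. They define a Pfaffian process on the half-plane.

\subsection{The phase diagram}\label{sec:phase}
The limit in Theorem \ref{thm:half} does not depend on $s$. To produce a phase transition we use walls that push all layers in the same direction. Define
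\[
\Pi(b)=\prod_{k=-(m-1)/2}^{(m-1)/2}\big(1+be^{2\pi\ii k/M}\big),\qquad \gamma(b)=\frac{b\,\Pi'(b)}{n\,\Pi(b)},
\]
with $k$ increasing in unit steps, and
\begin{equation}\label{eq:vsigma}
v(p)=\gamma(ap)+\gamma(a/p),\qquad \sigma(p)=\tfrac12\big(\gamma(a/p)-\gamma(ap)\big).
\end{equation}
These are the speed and the slope of the Gibbs state imposed by $R_p$ acting on the left. By Lemma \ref{lem:v}, $v$ is a strictly increasing function of $|\log p|$, and
\begin{equation}\label{eq:gammalimit}
\gamma(b)\to\frac1{\pi\rho}\arg\frac1{1-be^{\ii\pi\rho}}\qquad\text{as }M\to\infty,\ n/M\to\rho\in(0,1).
\end{equation}
In the next three theorems $n$ and $m$ may depend on $N$, subject to
\begin{equation}\label{eq:regime}
N\to\infty,\qquad \log M=o(N),\qquad \beta\text{ stays in a compact subset of }(0,\infty).
\end{equation}
This covers both fixed cylinders and the two-dimensional regime $M\asymp N$.

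\begin{theorem}[Speed]\label{thm:speed}
Assume \eqref{eq:regime}. For all $r,s>0$, with $s_\star$ as in \eqref{eq:sstar},
\[
V_N(R_r,R_s)-v(s_\star)\to0.
\]
\end{theorem}

\begin{theorem}[Shape]\label{thm:shape}
Assume \eqref{eq:regime}, and let $h$ be stationary for the walls $(R_r,R_s)$. Then
\[
\frac1N\max_{x,i}\big|h(x,i)-\bar h(0)-\sigma_\star x\big|\to0\quad\text{in probability}
\]
in each of the following cases:
\begin{enumerate}
\item $r>\max\{1,s\}$ and $M=O(N)$, with $\sigma_\star=\sigma(r)<0$;
\item $s>\max\{1,r\}$ and $M=O(N)$, with $\sigma_\star=-\sigma(s)>0$;
\item $r,s\le1$ and $M=o(N)$, with $\sigma_\star=0$.
\end{enumerate}
\end{theorem}

In particular, the slope jumps across the line $r=s>1$. Local walls also undergo a phase transition.

\begin{theorem}[Local walls]\label{thm:local}
Assume \eqref{eq:regime} with $n$ even, and let $V_N=V_N(L_{r_1,r_2},L_{s_1,s_2})$. If $r_1r_2\le1$ and $s_1s_2\le1$, then $V_N-v(1)\to0$. If $\min\{r_1,r_2\}$ is large enough, then $\liminf(V_N-v(1))>0$.
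\end{theorem}

\begin{remark}
Three questions remain open. We expect the transition in Theorem \ref{thm:local} to occur exactly at the solvable curve $r_1r_2=1$, but do not prove it. We have no formula for the stationary measure with reservoirs when $rs\ne1$. Finally, Theorem \ref{thm:shape} covers neither the line $r=s>1$ nor the maximal current phase with $M\asymp N$.
\end{remark}

\subsection{Relation to previous work}\label{sec:previous}
The bulk update is a push-block rule in the sense of Borodin and Ferrari \cite{BF}. Stationary measures and speeds for dynamics of this kind without boundary are found in \cite{PS,Toninelli,CFT}. Growth near a reflecting wall of a different type, from a packed initial state, is studied in \cite{BK}.

The deduction of stationarity from Cauchy and Littlewood identities is due to \cite{BCY}. There the second layer is an auxiliary object. Here the layers are closed into a periodic stack and all of them belong to the surface. Other Littlewood identities for cylindric Schur functions appear in \cite{HKKO}, and the diagonalization of the cylindric Pieri rule is classical, see \cite{KS}. Theorem \ref{thm:half} uses free boundary states as in \cite{BBNV}, and its kernel is a cylindric relative of those of the Pfaffian Schur process \cite{BR,BBNV}.

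Theorems \ref{thm:speed} and \ref{thm:shape} are analogues for surfaces of Liggett's theorem \cite{Liggett}. Bahadoran \cite{Bahadoran} extended that theorem to attractive particle systems with product invariant measures in any dimension. Those systems are governed by a scalar conservation law. A surface in the anisotropic class is governed by a Hamilton--Jacobi equation with a nonconvex Hamiltonian \cite{LT}, and its Gibbs measures have long-range correlations. The local comparison with planar solutions in Section \ref{sec:barriers} follows the method used for hydrodynamic limits in \cite{Rezakhanlou,LT}.

\subsection{Outline and proof ideas}\label{sec:outline}
Section \ref{sec:exact} proves the exact formulas. The key point is that $W_r$ is a sum of two Pfaffians, each of which pairs the Fourier mode $z$ with $1/z$.

Section \ref{sec:diagram} proves the phase diagram. On the line $rs=1$, reservoirs have an explicit and nearly planar stationary surface. We place such surfaces along a curved barrier below or above the unknown stationary surface. This bounds the speed, and equality in the bound shows where the surface touches the barrier. It remains to exclude macroscopic oscillations along the wall. The strict log-concavity of $\Delta$ does this: the lowest layers of an uneven boundary column feel a strictly stronger reservoir, and would grow faster than the stationary speed allows.

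\section{Explicit stationary measures}\label{sec:exact}

\subsection{Cauchy, Littlewood and Pieri identities on the cylinder}
For $b>0$ let $T_b(\la,\mu)=b^{|\mu|-|\la|}\mathbf 1_{\la\prec\mu}$. It acts on functions by $T_b\phi(\la)=\sum_\mu T_b(\la,\mu)\phi(\mu)$, and $T_b^*$ is its transpose.

\begin{lemma}\label{lem:unique}
The kernel $T_b$ is irreducible on columns modulo translation. For any walls, the chain of Definition \ref{def:dynamics} has a unique stationary measure modulo translation.
\end{lemma}
\begin{proof}
Given columns $\la,\mu$, translate $\mu$ so that $\la\le\mu$ entrywise. Iterating $\la\mapsto(\la_{i-1}\wedge\mu_i)_i$ gives a $\prec$-chain that ends at $\mu$. This proves the first claim.

With positive probability, every update during $N$ steps chooses the entrywise maximum of the neighbors. All columns are then equal. From the state with all columns equal to $\la$, one step can lead to the state with all columns equal to any given $\nu\succ\la$. So one fixed state is accessible from every state.
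\end{proof}

For $S=\{z_1,\dots,z_n\}\subset\UU_\ep$, let $\Psi_S(\la)=\det[z_j^{y_i}]_{i,j=1}^n$.

\begin{lemma}\label{lem:identities}
The following identities hold.
\begin{enumerate}
\item \textup{(Cauchy)} $T_b^*T_b=T_bT_b^*$.
\item \textup{(Littlewood)} If $n$ is even, $T_b^*W_r=T_bW_r$.
\item \textup{(Pieri)} $\Psi_S$ is an eigenfunction of $T_b$ and of $T_b^*$, with eigenvalues
\[
\prod_{z\in\UU_\ep\setminus S}(1-bz)\qquad\text{and}\qquad\prod_{z\in\UU_\ep\setminus S}(1-b/z).
\]
In particular $T_b\Delta=T_b^*\Delta=\Pi(b)\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $\la,\mu$ and let $I_i=[\la_{i+1}\vee\mu_{i+1},\la_i\wedge\mu_i]$. We have $\kappa\prec\la,\mu$ if and only if $\kappa_i\in I_i$ for all $i$. Likewise $\nu\succ\la,\mu$ if and only if $\nu_{i+1}\in I_i$ for all $i$. So the reflection
\[
\nu_{i+1}=(\la_{i+1}\vee\mu_{i+1})+(\la_i\wedge\mu_i)-\kappa_i
\]
is a bijection between these two sets. Summing over a period gives $|\nu|+|\kappa|=|\la|+|\mu|$, which proves (1). When $\la=\mu$ and $n$ is even,
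\[
\alt(\nu)=\sum_{i=0}^{n-1}(-1)^i(\mu_i+\mu_{i+1}-\kappa_i)=(\mu_0-\mu_n)-(\kappa_0-\kappa_n)+\alt(\kappa)=\alt(\kappa),
\]
which proves (2).

For (3) we may assume $b\ne1$. The particles $y_i'$ of a column $\mu\succ\la$ range independently over $y_i\le y_i'<y_{i-1}$. Summing $\det[(bz_j)^{y_i'}]$ over this range gives
\[
\det\Big[\frac{(bz_j)^{y_i}-(bz_j)^{y_{i-1}}}{1-bz_j}\Big]=\frac{1-\ep b^M}{\prod_j(1-bz_j)}\det\big[(bz_j)^{y_i}\big],
\]
because $(bz_j)^{y_0}=\ep b^M(bz_j)^{y_n}$. Since $1-\ep b^M=\prod_{z\in\UU_\ep}(1-bz)$, this is the claim for $T_b$. The computation for $T_b^*$ is the same. Finally, $\Psi_{S_0}$ is a nonzero multiple of $\Delta$ by Vandermonde's formula. The complement of $S_0$ consists of the points $-e^{2\pi\ii k/M}$ with $k$ as in the definition of $\Pi$.
\end{proof}

\begin{proposition}\label{prop:flip}
Let $(f,g)=(W_r,W_s)$ with $n$ even, or $(f,g)=(R_p,R_{1/p})$. Then the stationary measure is proportional to $f(\la^0)\wt(\bl)g(\la^N)$.
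\end{proposition}
\begin{proof}
This weight is translation invariant. It makes sense for any choice of $\prec$ or $\succ$ between consecutive columns. Consider the update of a column lying below its neighbors.

In the bulk, call the neighbors $\la$ and $\mu$. Summing over the discarded column produces the factor $T_a^*T_a(\la,\mu)$. The new column $\nu$ has probability $T_a(\la,\nu)T_a(\mu,\nu)/T_aT_a^*(\la,\mu)$. By the Cauchy identity, the product is the weight of the new configuration.

At the left wall, call the neighbor $\mu$. The two factors are now $T_a^*f(\mu)$ and $T_a(\mu,\nu)f(\nu)/T_af(\mu)$. The ratio $T_a^*f/T_af$ is the constant $1$ if $f=W_r$, and the constant $\Pi(a/p)/\Pi(ap)$ if $f=R_p$. The right wall is identical.

Thus a full step maps the weight to a multiple of itself. Modulo translation the total mass is finite and conserved, so the multiple is $1$.
\end{proof}

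\subsection{The alternating wall in Fourier variables}
In the rest of this section $n$ is even. Let $\tau$ be the relabeling $(y_i)\mapsto(y_{i-1})$, so that $\tau^n$ is the translation by $M$. Let $\mathcal H_\ep$ be the space of functions $\phi$ on $\cC$ with $\phi\circ\tau=-\ep\phi$. It contains $\Psi_S$ for $S\subset\UU_\ep$.

Let $\psi^*_y,\psi_y$, $0\le y<M$, be fermionic creation and annihilation operators with vacuum $|0\rangle$. We identify $\phi\in\mathcal H_\ep$ with the $n$-particle vector
\[
|\phi\rangle=\sum_{M>y_1>\dots>y_n\ge0}\phi(y)\,\psi^*_{y_1}\cdots\psi^*_{y_n}|0\rangle .
\]
The sum of $\bar\phi\phi'$ over columns modulo translation by $M$ equals $n\langle\phi|\phi'\rangle$ if $\phi,\phi'$ lie in the same space $\mathcal H_\ep$. It vanishes if they lie in different ones.

For $z\in\UU_\ep$ put $c_z^*=M^{-1/2}\sum_yz^y\psi_y^*$, with adjoint $c_z$. Then $|\Psi_S\rangle$ is proportional to $\prod_{z\in S}c_z^*|0\rangle$. By the Pieri identity, the alternating product $T_aT_a^*T_a\cdots$ with $x$ factors acts on $\mathcal H_\ep$ as $(1-\ep a^M)^xU_x$, where
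\begin{equation}\label{eq:U}
U_x|0\rangle=|0\rangle,\qquad U_xc_z^*U_x^{-1}=u_x(z)c_z^*.
\end{equation}

\begin{lemma}\label{lem:pairing}
We have $W_r=W_r^{(1)}+W_r^{(-1)}$ with $W_r^{(\ep)}\in\mathcal H_\ep$, and $|W_r^{(\ep)}\rangle$ is the $n$-particle component of $\frac12r^{-n/2}(1-\ep r^M)|\Omega_r^\ep\rangle$, where
\[
|\Omega^\ep_r\rangle=\prod_{z\in\UU_\ep,\ \Im z>0}\big(1+B_r(z)c_z^*c_{1/z}^*\big)|0\rangle .
\]
\end{lemma}
\begin{proof}
We first show that if $\alpha+\alpha'=1$ and $q=q_1q_2^{-1}q_3\cdots q_n^{-1}$, then
\begin{equation}\label{eq:pf}
\Pf\big[\alpha q_i/q_j+\alpha'q_j/q_i\big]_{i<j}=\alpha q+\alpha'/q .
\end{equation}
Expand along the first row and use induction. Let $Q_j$ be the alternating product for the list with $q_1$ and $q_j$ removed. The coefficient of $\alpha q_1$ is $\sum_{j=2}^n(-1)^jq_j^{-1}(\alpha Q_j+\alpha'/Q_j)$. We have $Q_j/q_j=Q_{j+1}/q_{j+1}$ for odd $j$, and $Q_jq_j=Q_{j+1}q_{j+1}$ for even $j$. So the sum telescopes to $(\alpha+\alpha')q/q_1$. Symmetrically, the coefficient of $\alpha'/q_1$ is $q_1/q$. This proves \eqref{eq:pf}.

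By continuity we may assume $r\ne1$. Let $A=y_1-y_2+\dots-y_n=\alt(\la)+n/2$. Since $A\circ\tau=M-A$, we can take $W_r^{(\ep)}=\frac12r^{-n/2}(r^A-\ep r^{M-A})$. By \eqref{eq:pf} with $q_i=r^{y_i}$,
\[
r^A-\ep r^{M-A}=(1-\ep r^M)\Pf[C(y_i-y_j)],\qquad C(d)=\frac{r^d-\ep r^{M-d}}{1-\ep r^M}\quad(0<d<M).
\]
Extend $C$ by $C(0)=0$ and $C(d+M)=\ep C(d)$. It is then odd. Summing two geometric series gives $\sum_{d=0}^{M-1}C(d)z^{-d}=B_r(z)$ for $z\in\UU_\ep$. The Pfaffians are the coefficients of
\[
\exp\Big(\frac12\sum_{y,y'}C(y-y')\psi_y^*\psi_{y'}^*\Big)|0\rangle=\exp\Big(\frac12\sum_{z\in\UU_\ep}B_r(z)c_z^*c^*_{1/z}\Big)|0\rangle,
\]
and this is $|\Omega_r^\ep\rangle$ because $B_r(1/z)=-B_r(z)$.
\end{proof}

\subsection{Proof of the theorems}

\begin{proof}[Proof of Theorem \ref{thm:stat}]
Stationarity is Proposition \ref{prop:flip}. Each translation class of columns splits into $M$ classes modulo translation by $M$. Hence
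\[
Z_N=\frac nM\sum_{\ep=\pm1}(1-\ep a^M)^N\langle W_r^{(\ep)}|U_N|W_s^{(\ep)}\rangle .
\]
By Lemma \ref{lem:pairing} and \eqref{eq:U}, the matrix element is a sum over sets of $n/2$ pairs $\{z,1/z\}$. Each pair contributes
\[
\overline{B_r(z)}B_s(z)\,u_N(z)u_N(1/z)=rsF(z).
\]
This gives \eqref{eq:Z}.

The same computation applies with a separate parameter $a_x$ and an arbitrary orientation for each edge $(x-1,x)$. It replaces $(1-\ep a^M)^N$ by $\prod_x(1-\ep a_x^M)$ and $|1-az|^{2N}$ by $\prod_x|1-a_xz|^2$. The result is symmetric in the $a_x$ and does not depend on the orientations. So each increment $\big||\la^x|-|\la^{x-1}|\big|$ has mean $N^{-1}a\partial_a\log Z_N$, both before and after column $0$ is updated. That update raises $|\la^0|$ by the sum of the old and new increments on the first edge. Dividing by $n$ gives the speed.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:FD}]
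Both terms of \eqref{eq:Z} are nonnegative, with subexponential prefactors. Fix $\ep$, and let sums and products run over $z\in\UU_\ep$ with $\Im z>0$. Choose $\zeta_M$ such that $\sum\zeta_MF/(1+\zeta_MF)=n/2$. Then $\zeta_M\to\zeta$. The ratio $\zeta_M^{n/2}e_{n/2}(F)/\prod(1+\zeta_MF)$ is the probability that a sum of independent Bernoulli variables equals its mean. An integer mean of such a sum is a mode \cite{Darroch}, so this probability lies in $[1/M,1]$. Therefore
\[
\frac1M\log Z_N\to\min_{\zeta'>0}\Big\{\frac1{2\pi}\int_0^\pi\log\big(1+\zeta'F(e^{\ii k})\big)\dd k-\frac\rho2\log\zeta'\Big\},
\]
with the minimum attained at $\zeta$. The left side is convex in $\log a$ and the limit is differentiable, so the derivatives converge. We conclude using $a\partial_a\log F(z)=2N\Re\frac{az}{1-az}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
Modulo translation, $T_a$ is irreducible with positive diagonal. So $T_aT_a^*=T_a^*T_a$ is primitive, and its Perron vector is $\Delta$. Summing out the columns beyond $k$ gives the stated limit. The columns $0,\dots,k$ after one step depend only on the columns $0,\dots,k+2$ before it, so stationarity passes to the limit.

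Forgetting the labels amounts to averaging over $\tau$. This leaves $T_a$ and $\Delta$ unchanged and replaces $W_r$ by $W_r^{(-1)}$. Write $\Omega=\Omega_r^{-1}$ and $\langle X\rangle=\langle\Omega|X|\Delta\rangle/\langle\Omega|\Delta\rangle$. Distinct sites $w_j=(x_j,y_j)$ with $x_1\le x_2\le\cdots$ are all occupied with probability $\langle\psi^*(w_1)\psi(w_1)\psi^*(w_2)\psi(w_2)\cdots\rangle$, where
\begin{align*}
\psi^*(x,y)&=U_x\psi_y^*U_x^{-1}=M^{-1/2}\sum_zz^{-y}u_x(z)c_z^*,\\
\psi(x,y)&=U_x\psi_yU_x^{-1}=M^{-1/2}\sum_zz^{y}u_x(z)^{-1}c_z .
\end{align*}
The vector $|\Delta\rangle$ is killed by $c_z^*$ for $z\in S_0$ and by $c_z$ for $z\notin S_0$. The covector $\langle\Omega|$ is killed by $c_z^*+B_r(z)c_{1/z}$ for every $z\in\UU_{-1}$. The set $S_0$ is stable under $z\mapsto1/z$, and $B_r$ does not vanish on it. Hence each $c_z$ and each $c_z^*$ is a sum of a linear combination that kills $\langle\Omega|$ and one that kills $|\Delta\rangle$. Wick's theorem therefore applies. The same relations show that the only nonzero contractions are
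\begin{align*}
\langle c_z^*c_z\rangle&=1, & \langle c_zc_{1/z}\rangle&=1/B_r(z) &&(z\in S_0),\\
\langle c_zc_z^*\rangle&=1, & \langle c^*_zc^*_{1/z}\rangle&=-B_r(z) &&(z\notin S_0).
\end{align*}
Substituting them gives the kernel $K$.
\end{proof}

\section{The phase diagram}\label{sec:diagram}

\subsection{Planar stationary surfaces}
We allow reservoir parameters in $[0,\infty]$ by taking limits of the update probabilities. Next to a column $\mu$, the reservoir $R_0$ chooses $\nu=\mu$, and $R_\infty$ chooses $\nu_i=\mu_{i-1}$. We set $\gamma(0)=0$ and $\gamma(\infty)=\beta$.

\begin{lemma}\label{lem:v}
The function $\sigma$ is strictly decreasing, and $v(p)$ is a strictly increasing function of $|\log p|$. The convergence \eqref{eq:gammalimit} is uniform on $[0,\infty]$, and the limits of $\sigma$ and $v$ have the same strict monotonicity.
\end{lemma}
\begin{proof}
Let $D(\theta)=\frac{\mathrm d}{\mathrm d\theta}\gamma(e^\theta)$. With $k$ as in the definition of $\Pi$,
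\[
nD(\theta)=\sum_k\frac1{4\cosh^2\big((\theta+2\pi\ii k/M)/2\big)} .
\]
The Fourier transform of $\frac14\cosh^{-2}(\theta/2)$ is $\pi\omega/\sinh\pi\omega$. Since $|2\pi k/M|<\pi$, we may shift contours and find
\[
n\widehat D(\omega)=\frac{\pi\omega}{\sinh\pi\omega}\cdot\frac{\sinh(\pi m\omega/M)}{\sinh(\pi\omega/M)}=M\cdot\frac{\pi\omega/M}{\sinh(\pi\omega/M)}\cdot\frac{\sinh(\pi(1-\rho)\omega)}{\sinh\pi\omega}.
\]
Inverting the last two factors gives $D=D_1*D_2$, where
\[
D_1(\theta)=\frac{M}{4\cosh^2(M\theta/2)},\qquad D_2(\theta)=\frac{\sin\pi\rho}{2\pi\rho\,(\cosh\theta-\cos\pi\rho)} .
\]
Both functions are positive, even and strictly decreasing on $[0,\infty)$. So is $D$, because
\[
D'(\theta)=\int_0^\infty D_1'(u)\big(D_2(\theta-u)-D_2(\theta+u)\big)\dd u<0\qquad(\theta>0).
\]
Positivity of $D$ gives the claim for $\sigma$. Since $a<1$, for $\theta>0$ we have
\[
\tfrac{\mathrm d}{\mathrm d\theta}v(e^\theta)=D(\log a+\theta)-D(\log a-\theta)>0 .
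\]
As $M\to\infty$, $D_1$ is an approximate identity, so $D\to D_2$ in $L^1$. The right side of \eqref{eq:gammalimit} is $\int_{-\infty}^{\log b}D_2$, and the monotonicity argument applies to $D_2$ as well.
\end{proof}

From now on we assume \eqref{eq:regime}. Let $I\subset\{0,\dots,N\}$ be an interval with at least two points, whose left endpoint $x_-$ is even. The \emph{planar process} with parameter $p\in[0,\infty]$ on $I$ is the stationary process on $I$ with walls $(R_p,R_{1/p})$.

\begin{lemma}\label{lem:planar}
Uniformly in $p$, $I$ and $0\le t\le N$, the planar process satisfies
\[
\EE\max_{x\in I,\,i}\big|h_t(x,i)-\bar h_0(x_-)-\sigma(p)(x-x_-)-v(p)t\big|=O(\sqrt N+\log M).
\]
\end{lemma}
\begin{proof}
We may take $x_-=0$ and, by continuity, $0<p<\infty$. By Proposition \ref{prop:flip}, the stationary weight has a factor $\Delta$ at each end, a factor $T_{a/p}$ on each edge of type $\prec$, and a factor $T^*_{ap}$ on each edge of type $\succ$. Since $T_b\Delta=T_b^*\Delta=\Pi(b)\Delta$ for every $b$, the edge increments $\big||\la^x|-|\la^{x-1}|\big|$ are independent. They lie in $[0,m]$, and their means alternate between $n\gamma(a/p)$ and $n\gamma(ap)$. Doob's inequality gives
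\[
\EE\max_x|\bar h_t(x)-\bar h_t(0)-\sigma(p)x|=O(\sqrt N).
\]

In step $j$, the quantity $|\la^0|$ increases by $X_j+Y_j$, where $X_j=|\la^1_j|-|\la^0_j|$ and $Y_j=|\la^0_{j+1}|-|\la^1_j|$. By the Pieri identity, the law of $Y_j$ given the past is fixed, with mean $n\gamma(ap)$. For the same reason $X_j$ is independent of $(\la_j^x)_{x\ge1}$ modulo translation. The dynamics discards $\la^0_j$, so $X_j$ is independent of $(X_{j'})_{j'>j}$. Thus each of the two sequences is i.i.d., and
\[
\EE|\bar h_t(0)-\bar h_0(0)-v(p)t|=O(\sqrt N).
\]

Finally, each column has law proportional to $\Delta^2$ modulo translation. After a uniform rotation, its particles form a determinantal process whose kernel is the projection $M^{-1}\sum_{z\in S_0}z^{y-y'}$. The number $Y$ of particles in a fixed arc is then a sum of independent Bernoulli variables \cite{HKPV}, so $\EE e^{\pm(Y-\EE Y)}\le e^{\Var Y}$. The variance is the sum of the squared kernel over pairs with one point inside the arc and one outside. At distance $d$ on the ring there are at most $2d$ such pairs, and the kernel is at most $1/(2d)$ in absolute value. Hence $\Var Y=O(\log M)$. The expected maximum of $|Y-\EE Y|$ over all arcs and all columns is therefore $O(\log M+\log N)$. For $i<j<i+n$, the arc $(y_j,y_i]$ contains $j-i$ particles, and
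\[
h(x,i)-h(x,j)=\rho^{-1}\big(\rho(y_i-y_j)-(j-i)\big).
\]
So $\EE\max_{x,i}|h_t(x,i)-\bar h_t(x)|=O(\log M+\log N)$. Adding the three bounds proves the lemma.
\end{proof}

\subsection{Monotonicity}
Columns are ordered entrywise. Let $\mathsf K_f(\mu,\cdot)$ be the law of the new column at a wall $f$ whose neighbor is $\mu$. We write $f\preceq f'$ if $\mathsf K_f(\mu,\cdot)$ is stochastically dominated by $\mathsf K_{f'}(\mu',\cdot)$ whenever $\mu\le\mu'$.

A truncated geometric law increases stochastically with its parameter and with both endpoints of its support. So the bulk update is monotone in the neighbors, and $L_{r_1,r_2}\preceq L_{r_1',r_2'}$ when $r_1\le r_1'$ and $r_2\le r_2'$. Also $R_0\preceq f$ for every wall $f$. Reservoirs satisfy a stronger property.

\begin{lemma}\label{lem:mono}
Let $\mu\le\mu'$ and $p,p'\in(0,\infty)$, and suppose that
\[
\log\frac p{p'}\le\frac{\pi^2}{M^2}\big(|\mu'|-|\mu|-m\big)_+ .
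\]
Then $\mathsf K_{R_p}(\mu,\cdot)$ is dominated by $\mathsf K_{R_{p'}}(\mu',\cdot)$. In particular $R_p\preceq R_{p'}$ for $p\le p'$.
\end{lemma}
\begin{proof}
The two laws are positive on the boxes $\prod_{i=1}^n[\mu_i,\mu_{i-1}]$ and $\prod_{i=1}^n[\mu'_i,\mu'_{i-1}]$. On the first box, let each coordinate decrease by one at rate $1$ and increase by one at rate $ap\,\Delta(\nu+\mathbf e_i)/\Delta(\nu)$, suppressing moves that leave the box. This chain is irreducible and reversible for $\mathsf K_{R_p}(\mu,\cdot)$. Define the chain on the second box in the same way, with $p'$.

It suffices to couple the chains so that $\nu\le\nu'$ is preserved. For this we compare the rates of coordinate $i$ when $\nu\le\nu'$ and $\nu_i=\nu_i'$. If $\nu_i'$ can decrease, so can $\nu_i$, at the same rate. If $\nu_i$ can increase, so can $\nu_i'$. With $\ell(u)=\log\sin(\pi u/M)$,
\[
\log\frac{\Delta(\nu+\mathbf e_i)}{\Delta(\nu)}=\sum_{j=i+1}^{i+n-1}\big(\ell(y_i+1-y_j)-\ell(y_i-y_j)\big).
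\]
Since $\ell''\le-\pi^2/M^2$ on $(0,M)$, replacing $\nu$ by $\nu'$ raises this sum by at least $\pi^2M^{-2}(|\nu'|-|\nu|)$. Moreover $|\nu'|-|\nu|\ge(|\mu'|-|\mu|-m)_+$. So $\nu'_i$ increases at least as fast as $\nu_i$.
\end{proof}

We use these facts as follows. If $f\preceq f'$ and $g\preceq g'$, the two processes can be coupled monotonically, so $V_N(f,g)\le V_N(f',g')$. A process on the whole strip can also be compared with a process on a subinterval $I$, if the initial states are ordered on $I$. The order can be lost only at an endpoint of $I$ where the update rules are not ordered. After $t$ steps, the loss affects only columns within distance $2t$ of such an endpoint.

\subsection{Barriers}\label{sec:barriers}
It suffices to prove the theorems along subsequences on which either $(n,m)$ is constant, or $M\to\infty$ and $\rho$ converges. We fix such a subsequence and let $\gamma,\sigma,v$ denote the uniform limits given by Lemma \ref{lem:v}. Lemma \ref{lem:planar} then holds with error $o(N)$.

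A \emph{profile} is a continuous function $p:[0,1]\to[0,\infty]$. It is \emph{lower admissible} for the walls $(f,g)$ if $R_{p(0)}\preceq f$ and $R_{1/p(1)}\preceq g$. It is \emph{upper admissible} if both relations are reversed. Given a profile and a state, define
\[
\varphi(x)=N\int_0^{x/N}\sigma(p(\xi))\dd\xi,\qquad G(I)=\min_{x\in I,\,i}\big(h(x,i)-\varphi(x)\big),\qquad G=G(\{0,\dots,N\}).
\]
Since $G-\bar h(0)$ is translation invariant, the stationary process satisfies
\begin{equation}\label{eq:balance}
\EE[G_t-G_0]=tV_N(f,g).
\end{equation}

Fix a small $\delta>0$ and let $t=\lfloor\delta N\rfloor$. Cover $\{0,\dots,N\}$ by $O(1/\delta)$ intervals $J_k$ of length at most $t$. Let $I_k$ be the set of columns within distance $3t$ of $J_k$, extended by one column if needed to make its left endpoint even. Choose $x_k\in I_k$, with $x_k=0$ if $0\in I_k$ and $x_k=N$ if $N\in I_k$. Put $p_k=p(x_k/N)$. The symbol $\err$ stands for a deterministic quantity, independent of the initial state, with $\lim_{\delta\to0}\limsup_N|\err|=0$.

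\begin{proposition}\label{prop:barrier}
Start the process from a deterministic state.
\begin{enumerate}
\item If $p$ is lower admissible, then
\[
\EE G_t\ge\min_k\big\{G_0(I_k)+t\,v(p_k)\big\}-t\,\err .
\]
\item Suppose that $M=O(N)$ and $f=R_r$. For each $\eta>0$ there is $r'>r$ with the following property. If $p(0)=r'$, $R_{1/p(1)}\preceq g$ and $\bar h_0(0)\ge G_0+\eta N$, then
\[
\EE G_t\ge G_0+t\min_\xi v(p(\xi))-t\,\err .
\]
\end{enumerate}
The mirror statements hold for $\max(h-\varphi)$ and upper admissible profiles, with $r'<r$ in \textup{(2)}. In both versions $r'$ may be taken arbitrarily close to $r$.
\end{proposition}
\begin{proof}
(1) Let $h^k$ be a planar process with parameter $p_k$ on $I_k$. Translate it by the largest integer for which $h^k_0\le\varphi+G_0(I_k)$ on $I_k$. Then $h_0^k\le h_0$ on $I_k$, and $h_0^k>\varphi+G_0(I_k)-1$ at some point.

By uniform continuity of $\sigma\circ p$, the function $\varphi(x)-\sigma(p_k)x$ oscillates by at most $t\,\err$ on $I_k$. Applying Lemma \ref{lem:planar} at times $0$ and $t$, we obtain
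\[
h_t^k-\varphi\ge G_0(I_k)+t\,v(p_k)-t\,\err-\mathcal E_k\quad\text{on }I_k,
\]
where $\mathcal E_k\ge0$ and $\EE\mathcal E_k=o(N)$.

Each endpoint of $I_k$ is either a wall of the strip or lies at distance at least $3t$ from $J_k$. At a wall of the strip, the update rules are ordered by admissibility and the choice of $x_k$. So we can couple the processes with $h_t\ge h_t^k$ on $J_k$. It follows that
\[
\EE\big(G_0(I_k)+t\,v(p_k)-t\,\err-G_t(J_k)\big)_+=o(N).
\]
Summing over the $O(1/\delta)$ values of $k$ proves (1).

(2) Repeat the argument with $G_0$ in place of $G_0(I_k)$. The only new point is the order at the left wall when $0\in I_k$. There $\bar h_0^k(0)\le G_0\le\bar h_0(0)-\eta N$. Averages of neighboring columns differ by at most $\beta$, and each average grows by an amount in $[0,2\beta]$ per step. Let $\la^1$ and $\mu^1$ be column $1$ of $h$ and of $h^k$. For small $\delta$ and large $N$, at all times up to $t$,
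\[
\frac{\pi^2}{M^2}\big(|\la^1|-|\mu^1|-m\big)\ge\frac{\pi^2n}{M^2}\big(\eta N-2\beta t-2\beta\big)\ge c\eta .
\]
Here $c>0$ depends only on the bounds for $\beta$ and $M/N$. By Lemma \ref{lem:mono}, the order at the wall is preserved whenever $r'\le re^{c\eta}$.

The mirror statements follow by placing the planar processes above $h_0$.
\end{proof}

Averaging (1) over the stationary initial state and using \eqref{eq:balance} gives
\begin{equation}\label{eq:bounds}
\liminf V_N\ge\min_\xi v(p(\xi)),\qquad \limsup V_N\le\max_\xi v(\tilde p(\xi)),
\end{equation}
for every lower admissible $p$ and every upper admissible $\tilde p$. When such a bound is sharp, it locates the point where the surface touches the barrier. Write $h_{\min}(x)=\min_ih(x,i)$. By interlacing, this function is $\beta$-Lipschitz.

\begin{lemma}\label{lem:contact}
Let $p$ be lower admissible. Suppose that $v\circ p$ attains its minimum $v_0$ only at $\xi_0$, and that $V_N\to v_0$. Put $x_0=\lfloor\xi_0N\rfloor$. Then, in the stationary state,
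\[
\EE\big[h_{\min}(x_0)-\varphi(x_0)-G\big]=o(N).
\]
The mirror statement holds for upper admissible profiles.
\end{lemma}
\begin{proof}
The variable inside the expectation lies between $0$ and $O(N)$. Let $A$ be the event that it exceeds $\eta N$. By the Lipschitz property there is $\eta'>0$ such that, on $A$,
\[
h_{\min}(x)-\varphi(x)\ge G+\eta N/2\qquad\text{for }|x-x_0|\le\eta'N .
\]
There is also $c>0$ such that $v(p(\xi))\ge v_0+c$ for $|\xi-\xi_0|\ge\eta'/2$. For small $\delta$, each $I_k$ either lies within distance $\eta'N$ of $x_0$ or has $v(p_k)\ge v_0+c$. We may also assume $ct\le\eta N/2$. Hence
\[
\min_k\{G(I_k)+t\,v(p_k)\}\ge G+t(v_0+c\mathbf 1_A).
\]
Proposition \ref{prop:barrier}(1) and \eqref{eq:balance} give $V_N\ge v_0+c\,\PP(A)-\err$. Letting $N\to\infty$ and then $\delta\to0$ shows that $\PP(A)\to0$.
\end{proof}

\subsection{Proof of the theorems}
For the walls $(R_r,R_s)$, a profile is lower admissible if $p(0)\le r$ and $p(1)\ge1/s$. It is upper admissible if $p(0)\ge r$ and $p(1)\le1/s$.

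\begin{proof}[Proof of Theorem \ref{thm:speed}]
A monotone profile from $s_\star$ to $1/s_\star$ is upper admissible. By Lemma \ref{lem:v}, the maximum of $v$ along it is $v(s_\star)$. For the lower bound, take a nondecreasing profile
\begin{itemize}
\item from $r$ to $1/s$ if $r,s\le1$;
\item from $r$ to $\max\{r,1/s\}$ if $s_\star=r>1$;
\item from $\min\{r,1/s\}$ to $1/s$ if $s_\star=s>1$.
\end{itemize}
Each of these is lower admissible, and the minimum of $v$ along it is $v(s_\star)$. Now apply \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shape}]
(1) Here $V_N\to v(r)$. Fix $\eta>0$. Choose a lower admissible profile with $p(0)=r$, with $p>r$ on $(0,1]$, and with $\int_0^1|\sigma(p)-\sigma(r)|\le\eta$. Lemma \ref{lem:contact} with $\xi_0=0$ gives
\begin{equation}\label{eq:atwall}
\EE[h_{\min}(0)-G]=o(N).
\end{equation}
So with probability tending to $1$,
\begin{equation}\label{eq:lower}
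h(x,i)\ge h_{\min}(0)+\sigma(r)x-2\eta N\qquad\text{for all }x,i.
\end{equation}

We next show that the event $A=\{\bar h(0)\ge h_{\min}(0)+\eta N\}$, taken at time $0$, has vanishing probability. Let $r'>r$ be given by Proposition \ref{prop:barrier}(2), and let $G'$ correspond to the profile $p'=\max\{p,r'\}$. Since $\sigma$ is decreasing,
\[
G\le G'\le h_{\min}(0).
\]
Thus $\EE|G'-G|=o(N)$ by \eqref{eq:atwall}, and $\bar h_0(0)\ge G_0'+\eta N$ on $A$. We apply Proposition \ref{prop:barrier}(1) to $p$ on $A^c$, and Proposition \ref{prop:barrier}(2) to $p'$ on $A$. By \eqref{eq:balance},
\begin{align*}
tV_N&=\EE\big[(G_t-G_0)\mathbf 1_{A^c}\big]+\EE\big[(G_t'-G_0')\mathbf 1_A\big]+o(N)\\
&\ge t\big(v(r)+(v(r')-v(r))\,\PP(A)-\err\big).
\end{align*}
Since $v(r')>v(r)$, we get $\PP(A)\to0$. Together with \eqref{eq:lower}, this shows that $h(x,i)\ge\bar h(0)+\sigma(r)x-3\eta N$ for all $x,i$, with probability tending to $1$.

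For the upper bound, choose a profile with $p(0)=r$, with $1/r<p<r$ on $(0,1]$, with $p(1)\le1/s$, and with $\int_0^1|\sigma(p)-\sigma(r)|\le\eta$. This is possible because $r>\max\{1,s\}$. The profile is upper admissible, and $v\circ p$ attains its maximum only at $0$. For $1<r'<r$, the profile $p'=\min\{p,r'\}$ satisfies $\max v\circ p'<v(r)$. The mirror argument therefore gives $h(x,i)\le\bar h(0)+\sigma(r)x+3\eta N$.

(2) The proof is the same with the roles of the two walls exchanged.

(3) Here $V_N\to v(1)$ and $\sigma(1)=0$. Fix $\xi_0\in(0,1)$ and $\eta>0$. Choose a strictly increasing lower admissible profile with $p(\xi_0)=1$ and $\int_0^1|\sigma(p)|\le\eta$. By Lemma \ref{lem:contact},
\[
h_{\min}(\lfloor\xi_0N\rfloor)\le\min_xh_{\min}(x)+2\eta N
\]
with probability tending to $1$. Applying this to a fine finite grid of points $\xi_0$ and using the Lipschitz property, we see that the oscillation of $h_{\min}$ is $o(N)$ in probability. Finally $0\le h(x,i)-h_{\min}(x)\le m=o(N)$.
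\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
A profile going from $0$ to $\infty$ is lower admissible for any walls. So $\liminf V_N\ge v(1)$ by \eqref{eq:bounds}.

If $r_1r_2\le1$ and $s_1s_2\le1$, monotonicity gives $V_N\le V_N(W_{r_1},W_{s_1})$. We show that the right side tends to $v(1)=2\gamma(a)$. First take $r_1=s_1=1$. Only $\ep=-1$ contributes to \eqref{eq:Z}, which becomes
\[
Z_N=\sum_Sc_S\Big(\frac{1+a^M}{\prod_{z\in S}|1-az|}\Big)^N,\qquad c_S=\frac nM\prod_{z\in S}\Big|\frac{1+z}{1-z}\Big|.
\]
The sum is over $n$-element sets $S\subset\UU_{-1}\setminus\{-1\}$ that are stable under conjugation. Both $c_S$ and the quantity in parentheses are largest at $S=S_0$, where the latter equals $\Pi(a)$. The formula with $N=0$ shows that $\sum_Sc_S$ is the number $\frac nM\binom Mn$ of columns modulo translation. Hence
\[
\frac nM\,\Pi(a)^N\le Z_N\le2^M\,\Pi(a)^N .
\]
Since $0\le\alt(\la)\le m$, passing to general $r_1,s_1$ changes $\log Z_N$ by $O(M)$. Therefore
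\[
\frac1{nN}\log Z_N=\frac1n\log\Pi(a)+O(1/N)\qquad\text{for all }a\in(0,1).
\]
The left side is convex in $\log a$, so its derivative with respect to $\log a$ converges to $\gamma(a)$. Theorem \ref{thm:stat} now gives $V_N(W_{r_1},W_{s_1})\to2\gamma(a)$.

For the last claim, let $r=\min\{r_1,r_2\}>1/a$. In an update of column $0$, each $\la^1_{i-1}-\nu_i$ is dominated by a geometric variable with mean $1/(ar-1)$. Since $|\la^0|\le|\la^1|$, this gives $V_N\ge\beta-1/(ar-1)$. On the other hand $v(1)=2\gamma(a)<2\gamma(1)=\lim\beta$. By Lemma \ref{lem:v}, the gap is bounded below uniformly over $\beta$ in a compact subset of $(0,\infty)$. Taking $r$ large completes the proof.
\end{proof}

\end{document}
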